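\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\res}[1]{\langle #1\rangle}
\algtext*{EndIf}

\title{Perfect $L_p$ Sampling from Incremental Streams\\ in $O(\log n)$ Bits, for Every $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $G$-sampler reads a stream of updates to a vector $\x\in\N^n$ and reports index $v$ with probability $G(\x(v))/\sum_uG(\x(u))\pm1/\poly(n)$. For incremental streams, Pettie and Wang built such samplers of the minimum size, $O(\log n)$ bits, whenever $G$ is the Laplace exponent of a non-negative L\'evy process. This covers $G(z)=z^p$ for $p\le1$. They conjectured that no other function has a sampler of this size. For $1<p<2$ the best known bound was $O(\log^2n)$ bits with constant failure probability, and $O(\log^3n)$ bits without failure.

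We prove the following in the same random oracle model.
\begin{itemize}
\item For every $p\in(0,2)$ there is a perfect $L_p$-sampler that never fails and occupies $O(\log n)$ bits in the worst case. This is optimal, and it disproves the conjecture. Since $p>2$ needs polynomial space, $p=2$ is the only remaining moment that might have a sampler of this size.
\item If a constant failure probability is allowed, $O(\log n)$ bits suffice for every uniformly analytic weight function whose growth exponents lie strictly between $0$ and $2$. Neither concavity nor a L\'evy--Khintchine representation is needed.
\end{itemize}
The main tool is a counter that returns a bounded, exactly unbiased estimate of $e^{\im S}$, where $S$ is a running sum. It takes $O(1)$ bits at a typical time if the path of $S$ has bounded $r$-variation for some $r<2$. With it, $\Theta(\log n)$ linear measurements fit in a constant number of words.
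\end{abstract}

\section{Introduction}

A vector $\x\in\N^n$ starts at zero and is modified by the following operation.
\begin{itemize}
\item[] $\textsf{Update}(v,\Delta)$: add the positive integer $\Delta$ to $\x(v)$.
\end{itemize}
The increments total at most $m=\poly(n)$. For a weight function $G$ with $G(0)=0$ we write $G(\x)=\sum_vG(\x(v))$. Sampling with $G(z)=z^p$ is called \emph{$L_p$-sampling}.

\begin{definition}[perfect samplers \cite{JW21,PW25a}]
Fix an arbitrarily large constant $c_*$. A \emph{perfect $G$-sampler with failure probability $\delta$}, queried when $\x\ne0$, reports $\perp$ with probability at most $\delta$. Conditioned on not doing so, it reports each $v\in[n]$ with probability $G(\x(v))/G(\x)\pm n^{-c_*}$. It is \emph{failure-free} if $\delta=0$.
\end{definition}

The stream is fixed in advance and the algorithm has a random oracle. \emph{Space} is the number of bits carried from one update to the next. The computation performed during an update or a query is not charged. Every sampler needs $\Omega(\log n)$ bits, since after one update it must remember the index.

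\subsection{Prior Work}

\paragraph{$L_p$-Sampling from Turnstile Streams.}
Approximate $L_p$-samplers were developed in \cite{MW10,AKO11,JST11}. Jayaram and Woodruff \cite{JW21} gave perfect ones, which use $O(\log^2n\log\delta^{-1})$ bits for $p<2$. This is optimal when deletions are allowed \cite{JST11,KNP17}. A failure-free sampler corresponds to $\delta=1/\poly(n)$ and takes $O(\log^3n)$ bits. Recent work has made the update time polylogarithmic \cite{SWZ25} and has treated $p=2$ \cite{WZ26}. For $p>2$, the multiparty disjointness bound \cite{BJKS04} forces $n^{\Omega(1)}$ bits even without deletions.

\paragraph{Sampling from Incremental Streams.}
Reservoir sampling \cite{Vit85} solves the case $p=1$ in $O(\log n)$ bits. Pettie and Wang \cite{PW25a} attain this size, without failure, for every function in
\[
\mathcal G=\Big\{G(z)=c\mathbf 1[z>0]+\gamma_0z+\int_0^\infty(1-e^{-sz})\,\nu(ds)\;\Big|\;c,\gamma_0,\nu\ge0\Big\}.
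\]
All of these functions are concave. Their Conjecture 1 asserts that a function with an $O(\log n)$-bit failure-free perfect sampler must belong to $\mathcal G$. They also ask what other L\'evy processes, such as the $p$-stable ones with $p>1$, can contribute to sketching.

For $p>1$, Jayaram, Woodruff and Zhou \cite{JWZ22} remove the additive error altogether, at a cost of $\tilde O(n^{1-1/p})$ bits. For $p<2$, Lin, Nguyen, Swartworth and Woodruff \cite{LNSW25} obtain relative error $\epsilon$ in $\tilde O(\log n\log\epsilon^{-1})$ bits, which is $\tilde O(\log^2n)$ in the perfect regime. To our knowledge, no perfect sampler with $o(\log^2n)$ bits was known for any $p>1$.

\subsection{New Results}

Our main theorem says that, up to a constant factor, every moment below the second can be sampled in the space of reservoir sampling.

\begin{theorem}[$L_p$-sampler]\label{thm:main}
For each fixed $p\in(0,2)$ there is a failure-free perfect $L_p$-sampler for incremental streams that uses $O(\log n)$ bits in the worst case.
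\end{theorem}

The case $p\le1$ is due to \cite{PW25a}. For $p>1$ the function $z^p$ is strictly convex, so Theorem~\ref{thm:main} disproves their conjecture. If occasional failure is allowed, the method applies much more widely.

\begin{definition}[regular weights]
A function $G:[1,\infty)\to(0,\infty)$, with $G(0)=0$ by convention, is \emph{regular} if there are $0<p_0\le p_1<2$ and $C>1$ with the following properties.
\begin{description}
\item[Growth.] $C^{-1}\lambda^{p_0}\le G(\lambda z)/G(z)\le C\lambda^{p_1}$ for all $\lambda,z\ge1$.
\item[Smoothness.] For each $z\ge1$, $G$ extends holomorphically to the disc $|w-z|<z/C$, where $|G(w)|\le CG(z)$.
\end{description}
\end{definition}

Examples are $z\log(1+z)$, the losses $\sqrt{1+z^2}-1$ and $z-\log(1+z)$, and $z^p\log^b(1+z)$ for $0<p<2$ and real $b$. The function $\sqrt z\,(3/2+\sin\ln z)$ is regular and is not even monotone.

\begin{theorem}[$G$-sampler]\label{thm:general}
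For every regular $G$ and $\delta\in(0,1/2]$ there is a perfect $G$-sampler for incremental streams with failure probability $\delta$ that uses $O(\log n\log\delta^{-1})$ bits in the worst case.
\end{theorem}

Linear sketches use about $\log n$ measurements to name an index, and ordinarily each measurement occupies a word. When $p<1$ one can shorten the measurements by randomized rounding \cite{JW19}. When $p>1$ the increments of a measurement mostly cancel, and rounding after every update would destroy the signal. The path of the measurement does, however, have bounded \emph{$r$-variation} for $r>p$. For a sequence $s_1,\dots,s_t$ this is the maximum of $(\sum_I|\sum_{j\in I}s_j|^r)^{1/r}$ over all families of disjoint intervals $I$. The next lemma shows that this weaker property is enough. Write $\e(s)=e^{2\pi\im s}$.

\begin{lemma}[phase counter]\label{lem:counter}
Fix $r\in(1,2)$. There are $C,c>0$, depending only on $r$, with the following property. For all $b$ and $m$ there is a randomized algorithm that reads up to $m$ multiples $s_1,s_2,\dots$ of $2^{-b}$. At any fixed time $t$, if $Y$ is the $r$-variation of $s_1,\dots,s_t$, it satisfies:
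\begin{description}
\item[Unbiasedness.] The state determines a number $W$ with $|W|\le2$ and $\E W=\e(s_1+\dots+s_t)$.
\item[Small size.] For $u\ge\log_2(2+Y)$, the state takes more than $Cu$ bits, in a prefix-free encoding, with probability at most $C2^{-u}$.
\item[Idleness.] The state differs from the initial state with probability at most $CY^c$.
\end{description}
\end{lemma}

A single counter is sometimes long, as lower bounds for the coin problem \cite{BGZ21} lead one to expect. Independent counters are rarely long at the same time, however, so $\Theta(\log n)$ of them fit in $O(\log n)$ bits. The proof needs $r<2$. For comparison, estimating the second moment does cost a word per unit of precision \cite{BZ25}.\footnote{To our recollection, an early version of \cite{BZ25} announced the same bound for $1<p<2$. Lemma~\ref{lem:tower} below is incompatible with that extension. The bound for $p=2$ is unaffected.}

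Since $W$ is bounded and unbiased, it can be turned into a coin toss with exactly the right bias. The samplers are built from such tosses. They scale the coordinates by a Poisson process, which is the limiting form of the duplicated exponential scalings of \cite{AKO11,JW21}. They measure with stable coefficients \cite{Ind06} at geometrically spaced scales, as the L\'evy tower of \cite{PW25b} does, and process the tosses with the Bernoulli factory of Nacu and Peres \cite{NP05}. Path regularity was used to save space in incremental streams, in a different way, in \cite{BCIW16}. The last ingredient removes failure. We keep a biased sample that is always available, and we subtract its distribution exactly from that of the main sampler.

\subsection{Organization}

Section~\ref{sec:prelim} collects probabilistic tools and Section~\ref{sec:counter} proves Lemma~\ref{lem:counter}. Section~\ref{sec:tower} packs many counters into $O(\log n)$ bits. Sections~\ref{sec:isolate} and~\ref{sec:free} prove Theorems~\ref{thm:general} and~\ref{thm:main}, and Section~\ref{sec:conclusion} lists open problems.

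\section{L\'evy Exponents and Bernoulli Factories}\label{sec:prelim}

We split every update into unit updates. Thus $v_t$ is the $t$th index and $\x_t$ is the vector after $t$ steps. The letters $C,c$ denote positive constants that may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-c'})$, where $c'$ can be made as large as desired by enlarging the constants in the $O(\log n)$ bounds. We write $\approx$ for equality up to a negligible term, and \emph{w.h.p.}\ for probability $\approx1$. If a negligible event would make an algorithm exceed its space bound or leave a step undefined, it gives up and reports an arbitrary index.

A symmetric real random variable $\theta$ has \emph{exponent} $\psi$ if $\E\cos(z\theta)=e^{-\psi(z)}$ for $z\ge0$. A \emph{$q$-stable} variable has exponent $z^q$. By the L\'evy--Khintchine theorem, $\int(1-e^{-(z/u)^q})\,\nu(du)$ is an exponent whenever it is finite. We use three further standard facts.
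\begin{description}
\item[Truncation inequality.] $\pr(|X|>u)\le\frac u2\int_{-2/u}^{2/u}(1-\E\cos\lambda X)\,d\lambda$.
\item[Kolmogorov's criterion {\cite[Thm.~I.2.1]{RY99}}.] Let $X$ be a continuous process on $[0,1]$ with $\|X_s-X_t\|_{L^j}\le C_j|s-t|^\beta$ for all $j$. For $\beta'<\beta$, the expected $\beta'$-H\"older constant of $X$ is bounded in terms of $\beta$, $\beta'$ and $(C_j)$.
\item[Mecke's formula {\cite[Ch.~4]{LP17}}.] For a Poisson process $\Pi$ of intensity $\nu$ and $f\ge0$, we have $\E\sum_{P\in\Pi}f(P,\Pi\setminus P)=\int\E f(P,\Pi)\,\nu(dP)$.
\end{description}

A \emph{probe} for $\xi\in\R^d$ consists of $\Theta(\log n)$ independent tosses of each of $d$ coins with bias vector $\Lambda(\xi)$. Here $\xi$ lies in a fixed compact set, and $\Lambda$ is a fixed map into $(0,1)^d$ that is injective and real-analytic, with nonsingular Jacobian, on a neighborhood of that set. A probe takes $O(\log n)$ bits. It can be split into $O(1)$ independent probes, and independent probes combine into a probe for the concatenated vector.

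\begin{lemma}[Bernoulli factory]\label{lem:factory}
Fix $\delta>0$. Let $f$ be a known function, which may depend on $n$. Suppose that, on the polydisc of radius $\delta$ around the true value $\xi$, $f$ is holomorphic, real at real points and bounded by $1/\delta$. Suppose also that $\delta\le f(\xi)\le1-\delta$. Then a sufficiently long probe for $\xi$ yields $O(\log n)$ independent tosses of bias $f(\xi)$, up to negligible total variation distance.
\end{lemma}

\begin{proof}
By the inverse function theorem we may assume that $\Lambda$ is the identity. Nacu and Peres \cite[Thm.~1]{NP05} turn a coin of bias $\mu\le0.45$ into one of bias $2\mu$, using a number of tosses with a uniformly exponential tail. For $|s|\le0.1$, this turns bias $\frac12+s$ into bias $\frac12+2s$. Indeed, mix with a known coin to get $\frac38+\frac s2$, then double, complement, double and complement.

Let $L$ be a large power of two depending on $\delta$. Use part of the probe to find $\hat\xi$ within $1/(10L)$ of $\xi$ in each coordinate, w.h.p. Mixing with a known coin gives bias $\frac12+(\xi_j-\hat\xi_j)/2$. Repeating the step above then gives random signs of mean $L(\xi_j-\hat\xi_j)$.

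Expand $f(\xi)=f(\hat\xi)+\sum_{\alpha\ne0}c_\alpha(\xi-\hat\xi)^\alpha$. By Cauchy's estimates, for large $L$ we have $\sum_{\alpha\neq0}|c_\alpha|(2/L)^{|\alpha|}\le\delta/4$, and hence $f(\hat\xi)\in[\delta/2,1-\delta/2]$. Choose $\alpha$ with probability $(4/\delta)|c_\alpha|L^{-|\alpha|}$. Let $\sigma$ be the sign of $c_\alpha$ times the product of $\alpha_j$ independent signs of type $j$, over all $j$. Put $\sigma=0$ if no $\alpha$ is chosen. A coin of bias $f(\hat\xi)+\delta\sigma/4$ has overall bias $f(\xi)$. The number of tosses it consumes has an exponential tail, so $O(\log n)$ outputs consume $O(\log n)$ tosses w.h.p.
\end{proof}

\section{Proof of Lemma~\ref{lem:counter}}\label{sec:counter}

The counter is a chain of \emph{stages}. Each stage converts a long, finely quantized sequence into a shorter and coarser one with nearly the same sum, and it stores nothing most of the time. Arithmetic is modulo $1$, and $\|s\|$ is the distance from $s$ to the nearest integer. Put
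\[
\eta=(2-r)/20,\qquad A=\lceil2/\eta\rceil,\qquad R=\lceil2A/\eta\rceil+1 .
\]
Constants in this section depend only on $r$.

\subsection{One Stage}

A stage has a parameter $h$, a sufficiently small power of two. It reads multiples of $h^A$ and writes multiples of $h$. Put $\rho=h^\eta$ and $\tau=h^2\rho^{-10}$, so that $h^{2-r}=\rho^{20}$.

\paragraph{Blocks.}
Each input is a \emph{block} of rank $0$, which closes as soon as it is read. A block of rank $j\in\{1,\dots,R\}$ is a run of consecutive blocks of rank $j-1$, its \emph{children}. One block of each positive rank is open at any time, and it may be empty. When a block opens, it is declared \emph{watched} with probability $\rho$. Each time one of its children closes, it closes with probability $\rho/2$ if watched and $\rho$ if unwatched, and a new block then takes its place. The statuses of the $R$ initial blocks come from the oracle. The first block of rank $R$ is the \emph{root}, and the stage halts if the root closes. Let $K_B$ be one more than the number of times $B$ has declined to close. Then $B$ has at most $K_B$ children.

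Let $s(B)$ be the sum of the inputs read so far in $B$. Call $B$ \emph{loud} if $\|s(B)\|>h$. Let $\res B$ be $0$ if $B$ is loud, and otherwise the representative of $s(B)$ in $[-h,h]$. Define the \emph{defect}
\[
d_B=\begin{cases}
s(B)-\res B&\text{if $B$ has rank $0$},\\
\sum_{B'\text{ child of }B}\res{B'}-\res B&\text{if $B$ has rank $1,\dots,R-1$},\\
\sum_{B'\text{ child of }B}\res{B'}&\text{if $B$ is the root}.
\end{cases}
\]
Three facts are immediate.
\begin{enumerate}
\item[(D1)] The defects of all blocks, open and closed, add up to the sum of the inputs.
\item[(D2)] $\|d_B\|\le2K_Bh$ if $B$ has positive rank.
\item[(D3)] If $B$ is not the root, then $d_B=0$ unless $B$ or one of its children is loud.
\end{enumerate}
A watched block stores $K_B$, $s(B)$, the sum of its open child, and the sum of $\res{B'}$ over its closed children. This takes $O(\log(1/h)+\log K_B)$ bits and determines $d_B$. An unwatched block stores nothing.

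\paragraph{Estimating a defect.}
Condition on the \emph{structure}, by which we mean all decisions so far to close or not to close. Its likelihood factors over the blocks, so their statuses remain independent. The odds that $B$ is unwatched are
\[
o_B=\frac{1-\rho}{\rho}\Big(\frac{1-\rho}{1-\rho/2}\Big)^{K_B-1}2^{\mathbf 1[B\text{ closed}]}\le\frac2\rho\,e^{-\rho(K_B-1)/2}.
\]
Put $z_B=1$ if $B$ is unwatched, and $z_B=(1+o_B)\e(d_B)-o_B$ if $B$ is watched. Then
\begin{equation}\label{eq:z}
\E[z_B\mid\text{structure}]=\e(d_B),\qquad 1\le|z_B|^2\le1+Ch^2\rho^{-4}.
\end{equation}
For the second statement, a watched block has $|z_B|^2=1+2o_B(1+o_B)(1-\cos2\pi d_B)$. Now use (D2) and $K^2e^{-\rho K/2}\le C\rho^{-2}$. This is why watched blocks close more slowly. A block with many children may have a large defect, but it is then almost certainly watched.

\begin{algorithm}[H]
\caption{One stage, on reading the input $s$}
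\begin{algorithmic}[1]
\If{the stage has halted} add $s$ to the \emph{overflow sum}, and \textbf{return}
\EndIf
\State Update the watched blocks and decide which blocks close.
\State $Z\gets\e(d_{\{s\}})\prod z_B$, over the blocks $B$ of positive rank that close now.
\If{the root closes} halt with $Z_*\gets Z$
\ElsIf{$Z\ne1$}
\State Round $\arg(Z)/2\pi$ at random, without bias, to an adjacent multiple $g$ of $h$.
\State Let $\bar g=\E\,\e(g)$, where the expectation is over this rounding.
\State With probability $\tau$, halt with $Z_*\gets\bar g+(Z-\bar g)/\tau$. Otherwise write $g$.
\EndIf
\end{algorithmic}
\end{algorithm}

On halting, the stage freezes its block records and its last input, from which $Z_*$ can be recomputed. Before halting, $Z_*=1$ and the overflow sum is $0$. The \emph{factor} of the stage is
\[
\Phi=Z_*\cdot\e(\text{overflow sum})\cdot\prod_{B\text{ open}}z_B .
\]
Call an input sequence \emph{tame} if it has at most $h^{-2A}$ terms, and any family of disjoint intervals whose sums have $\|\cdot\|>h$ has at most $h^{-r}/\rho$ members.

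\begin{lemma}\label{lem:stage}
For every input sequence, $|\Phi|\le1+C\rho^6$ and $\E[\Phi\,\e(\text{output sum})]=\e(\text{input sum})$. On a tame sequence the stage writes at most $h^{-2}$ numbers, and it is \emph{good} with probability $1-C\rho$. This means that it never halts, that after every step its input and output sums are within $\rho$ modulo $1$, and that it ends in its initial state.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, $1\le|Z|\le1+Ch^2\rho^{-4}$. Unbiased rounding gives $|\bar g-Z/|Z||\le Ch^2$. Hence $|Z_*|\le1+Ch^2\rho^{-4}/\tau=1+C\rho^6$, and the bound on $\Phi$ follows.

Consider the process
\[
M=Z_*\cdot\e\Big(\text{output sum}-\sum_{B\text{ closed}}d_B\Big),
\]
stopped when the stage halts. Use the filtration that reveals the structure, the statuses of closed blocks, and the random choices in the last three lines of the algorithm. Given this information, the open blocks have independent statuses with odds $o_B$. Since $\tau Z_*+(1-\tau)\bar g=Z$ in the last line, \eqref{eq:z} shows that $M$ is a martingale starting at $1$. Apply \eqref{eq:z} to the open blocks and use (D1). The conditional expectation of $\Phi\,\e(\text{output sum})$ is then $M\,\e(\text{input sum})$, which proves unbiasedness.

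Now suppose the input is tame. Blocks of one rank are disjoint. So by (D3), before the root closes there are at most $2(R+1)h^{-r}/\rho\le h^{-2}$ steps with $Z\ne1$. These steps halt the stage with total probability at most $C\tau h^{-r}/\rho=C\rho^9$. The expected number of closures drops by a factor of at least $1/\rho$ with each rank. The root therefore closes with probability at most $\rho^Rh^{-2A}\le\rho$.

Because $\E M=1$ and $|M|\le1+C\rho^6$, we have $\E|M-1|^2\le C\rho^6$. By Doob's inequality, $|M-1|\le\rho^2$ at all times, except with probability $C\rho^2$. Also, every block has $K_B\le\rho^{-2}$, except with probability $Ch^{-2A}e^{-1/(2\rho)}\le\rho$. In that case (D2) bounds the open defects by a total of $2Rh\rho^{-2}$. By (D1), the two sums stay within $\rho^2+2Rh\rho^{-2}\le\rho$.

Finally, ignore halting and fix the structure below rank $j$. The status of the open block of rank $j$ is a two-state Markov chain. It becomes watched with probability $\rho^2$ and ceases to be watched with probability $\rho(1-\rho)/2$. So it is watched with probability at most $2\rho$ at any fixed time. With probability at least $1-3R\rho$, no block is watched either initially or at the end. If the stage has not halted, it is then in its initial state.
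\end{proof}

\subsection{The Chain of Stages}

Let $h_\ell=2^{-A^\ell}$ and $\rho_\ell=h_\ell^\eta$. Let $\ell_0$ be a large constant, and choose $\ell_1\ge\ell_0$ with $A^{\ell_1+1}\ge\max\{b,\log_2m\}$. The nonzero inputs are fed to stage $\ell_1$. Stage $\ell$ has parameter $h_\ell$ and feeds stage $\ell-1$. The outputs of stage $\ell_0$ are summed exactly modulo $1$, in $O(1)$ bits. Let $W$ be $\e(\text{this sum})$ times the product of all the factors.

\paragraph{Unbiasedness.}
We have $|W|\le\prod_\ell(1+C\rho_\ell^6)\le2$. Apply Lemma~\ref{lem:stage} to the stages $\ell_0,\ell_0+1,\dots$ in turn, each time conditioning on the finer stages. This gives $\E W=\e(s_1+\dots+s_t)$.

\paragraph{Small size.}
Suppose that $4Y^2\le1/\rho_\ell$, and that all stages finer than $\ell$ have tame inputs and are good. Then stage $\ell$ has at most $h_{\ell+1}^{-2}=h_\ell^{-2A}$ inputs. Its prefix sums are within $\sum_{\ell'>\ell}\rho_{\ell'}\le2h_\ell^2\le h_\ell/4$ of the corresponding original prefix sums. So disjoint intervals with $\|\cdot\|>h_\ell$ give disjoint original intervals whose sums exceed $h_\ell/2$ in absolute value. There are at most $(2Y/h_\ell)^r\le h_\ell^{-r}/\rho_\ell$ of these, and the input of stage $\ell$ is tame. Downward induction now gives
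\begin{equation}\label{eq:good}
\pr(\text{all stages }\ell'\ge\ell\text{ have tame inputs and are good})\ge1-C\rho_\ell
\qquad\text{whenever }4Y^2\le1/\rho_\ell .
\end{equation}

Encode the state by naming the finest stage that is not in its initial state, and writing out that stage, the coarser ones and the final sum. On the event in \eqref{eq:good}, only stages $\ell'<\ell$ are written, and each has received at most $h_\ell^{-2}$ inputs. (This also holds when $\ell>\ell_1$.) A block of stage $\ell'$ has $K_B>A^{2\ell}/\rho_{\ell'}$ with probability at most $C\exp(-A^{2\ell}/2)$. By a union bound, no block does so except with probability $C\rho_\ell$. The encoding then takes $\sum_{\ell'<\ell}O(A^{\ell'+1}+\ell)=O(A^\ell)$ bits. Now take the least $\ell\ge\ell_0$ with $\eta A^\ell\ge2u+2$.

\paragraph{Idleness.}
If all inputs are zero the state never changes, and if $2Y>h_{\ell_0}$ the claim is trivial. Otherwise take the largest $\ell\le\ell_1$ with $h_\ell\ge2Y$. Since $Y\ge2^{-b}\ge h_{\ell_1+1}$, we have $h_{\ell+1}\le2Y$. On the event in \eqref{eq:good}, stage $\ell$ has no loud block, so it writes nothing. The entire counter is then in its initial state. The exceptional probability is $C\rho_\ell\le C(2Y)^{\eta/A}$. This completes the proof of Lemma~\ref{lem:counter}.\qed

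\section{Towers of Phase Counters}\label{sec:tower}

Fix a regular $G$, and constants $q,r$ with $\max\{1,p_1\}<q<r<2$. Extend $G$ to $(0,1)$ by $G(u)=G(1)u^{p_0}$. The growth condition then holds for all $z>0$. For $G(z)=z^p$ we take $p_0=p_1=p$. Call an exponent $\psi$ \emph{admissible} if
\[
\psi(\lambda z)\le C\max\{\lambda^{p_0},\lambda^q\}\,\psi(z)\qquad\text{for all }\lambda,z>0 .
\]

\begin{lemma}\label{lem:variation}
Let $\theta(v)$, $v\in[n]$, be independent with admissible exponents $\psi_v$, and let $\lambda=\sum_v\psi_v(\x_t(v))=O(1)$. Put $a=p_0/2$. The $r$-variation $Y$ of $\theta(v_1),\dots,\theta(v_t)$ satisfies $\E Y^a\le C\lambda^{a/2}$.
\end{lemma}

\begin{proof}
Choose $r'\in(q,r)$. Put $y_v=|\theta(v)|\x_t(v)$ and $N=\|y\|_{r'}$. By the truncation inequality, $\pr(y_v>u)\le C\psi_v(\x_t(v))\max\{u^{-p_0},u^{-q}\}$. Since $r'>q$, integration gives
\[
\pr(N>u)\le\sum_v\E\min\{1,(y_v/u)^{r'}\}\le C\lambda\max\{u^{-p_0},u^{-q}\}.
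\]
It follows that $\E N^a\le C\lambda^{a/q}\le C\lambda^{a/2}$.

Condition on the magnitudes $|\theta(v)|$, so that the signs are independent and uniform. Place step $j$ at the position $\omega_j=N^{-r'}\sum_v(|\theta(v)|\x_j(v))^{r'}\in[0,1]$. Coordinates only increase and $1<r'<2$, so for $j\le j'$,
\[
\Big(\sum_v\theta(v)^2(\x_{j'}(v)-\x_j(v))^2\Big)^{1/2}\le N(\omega_{j'}-\omega_j)^{1/r'} .
\]
By Khintchine's inequality, the linearly interpolated partial sums, divided by $N$, satisfy Kolmogorov's criterion with $\beta=1/r'$. On $[0,1]$ the $(1/r)$-H\"older constant bounds the $r$-variation. So the conditional mean of $Y$ is at most $CN$, and Jensen's inequality finishes the proof.
\end{proof}

A \emph{tower} has levels $i=0,\dots,L$ with $L=O(\log n)$, and $k=\Theta(\log n)$ columns. It uses independent coefficients $\theta_{i,j}(v)$ from the oracle. Their exponents $\psi_{i,v}$ are admissible and satisfy $\psi_{i+d,v}\le C2^{-d}\psi_{i,v}$ for $d\ge0$. On an update to $v$, the phase counter at level $i$ and column $j$ reads $\theta_{i,j}(v)/2\pi$. This input is rounded to a multiple of $2^{-b}$, where $m2^{-b}$ is negligible and at most $2^{-L}$. Given the coefficients, the counters are independent and
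\begin{equation}\label{eq:W}
|W_{i,j}|\le2,\qquad\E W_{i,j}\approx\exp\Big(\im\sum_v\theta_{i,j}(v)\x(v)\Big).
\end{equation}
The \emph{load} of level $i$ is $\lambda_i=\sum_v\psi_{i,v}(\x(v))$. Averaging over the coefficients gives $\E W_{i,j}\approx e^{-\lambda_i}$.

\begin{lemma}[towers]\label{lem:tower}
For any constant $B$, a tower can be kept in $O(\log n)$ bits by permanently discarding its lowest level whenever that budget is exceeded. W.h.p., at every time, all levels of load at most $B$ are still present.
\end{lemma}

\begin{proof}
Fix a time and a level $i$ of load $O(1)$. Encode the levels $i,\dots,L$ by writing $i$ and then, for each column, a list of the counters that are not in their initial state. A counter at level $i+d$ is recorded by $d$ in unary, followed by its state.

Level $i+d$ has load $O(2^{-d})$. By Lemma~\ref{lem:variation}, the input of such a counter has $\E Y^a\le C2^{-ad/2}$, since rounding adds at most $2^{-L}$ to $Y$. By Lemma~\ref{lem:counter}, the counter is listed with probability at most $C2^{-cd}$. Its size $S$ satisfies $\E2^{2\epsilon S}\le C\,\E(2+Y)^{C\epsilon}\le C$ for a small constant $\epsilon$. By Cauchy--Schwarz and independence, the length $S_j$ of column $j$ satisfies
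\[
\E2^{\epsilon S_j}\le2^\epsilon\prod_{d\ge0}\big(1+C2^{\epsilon d}2^{-cd/2}\big)\le C .
\]
The columns are independent, so Markov's inequality gives $\sum_jS_j=O(\log n)$ w.h.p.

A level of load at most $B$ had load $O(B)$ at all earlier times, by admissibility. It is discarded only if the levels from it upward exceed the budget at one of those times. A union bound over times and levels finishes the proof.
\end{proof}

We can therefore analyze a tower as though no level were discarded, provided that our decisions w.h.p.\ depend only on levels of bounded load. Reading a counter does not change it. We will reuse counters at different times, and will need only their distribution at each single time.

\begin{lemma}[scales]\label{lem:scale}
For any constant $C_0$ there are a constant $C_1$ and an $O(\log n)$-bit algorithm that maintains a nondecreasing power of two $T_t$. W.h.p., $C_0G(\x_t)\le T_t\le C_1G(\x_t)$ for all $t\ge1$.
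\end{lemma}

\begin{proof}
By the growth condition, $\psi(z)=\int_0^\infty(1-e^{-(z/u)^q})G(u)\,du/u$ is within constant factors of $G(z)$. Use a tower with $\psi_{i,v}=2^{-i}\psi$. Find the lowest present level $i$ at which the average of $\operatorname{Re}W_{i,j}$ is at least $1/2$. By Hoeffding's inequality, w.h.p.\ every level of load at most $1/2$ qualifies, and no level of load at least $1$ does. So $2^i=\Theta(G(\x_t))$. Take a running maximum and multiply by a suitable power of two. This is valid because $G(\x_{t'})\le CG(\x_t)$ for $t'\le t$.
\end{proof}

From now on we condition on a sequence of scales satisfying Lemma~\ref{lem:scale}. All other structures use independent randomness. The \emph{current level} is $\log_2T$, where $T=T_t$.

\section{Isolating a Point}\label{sec:isolate}

For each index $v$, the oracle supplies an independent unit-rate Poisson process on $(0,\infty)$. Call the union $\Pi$. Put $\Gamma(u)=\int_0^uG(w)\,dw/w$. At level $i$, a point $P$ of index $v$ at position $s$ has \emph{threshold} $u_P=\Gamma^{-1}(2^is)$ and \emph{height} $y_P=\x(v)/u_P$. At the current level, the thresholds of each index form a Poisson process of intensity $G(u)\,du/(uT)$. Put
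\[
V=\sum_Py_P^q,\qquad V_{-P}=V-y_P^q .
\]
The growth condition gives $\E\min\{V,1\}\le CG(\x)/T$. We choose $C_0\ge1$ so large that $\pr(V\le1/8)\ge1/2$.

The \emph{point tower} has coefficients $\theta_{i,j}(v)=\sum_{P\text{ of }v}\zeta_{P,i,j}/u_P$, where the $\zeta$'s are independent $q$-stable variables. Given $\Pi$, the exponents are $z^q\sum_{P\text{ of }v}u_P^{-q}$. They are almost surely finite because $q>p_1$, and they are admissible. Since $\Gamma(\lambda u)\le C\lambda^{p_1}\Gamma(u)$ for $\lambda\ge1$, going up $d$ levels multiplies each threshold by at least $c2^{d/p_1}$. Hence Lemma~\ref{lem:tower} applies given $\Pi$, with constants that do not depend on $\Pi$. The load of the current level is $V$.

\begin{lemma}[isolation]\label{lem:isolate}
There are functions $\chi,\chi_0:[0,\infty)\to[0,1]$, depending on $n$ but not on the stream, such that
\begin{itemize}
\item $\chi=0$ outside $[1,4]$, and $\chi\ge1/2$ on $[2,3]$;
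\item $\chi_0=0$ outside $[0,1/2]$, and $\chi_0\ge1/2$ on $[0,1/8]$.
\end{itemize}
There is a test, computed from the point tower, that a point $P$ passes with probability $\approx\chi(y_P)\chi_0(V_{-P})$ given $\Pi$. Columns that the test never reads supply a probe for $(y_P,V_{-P})$ whenever $P$ passes.
\end{lemma}

\begin{proof}
Use a constant fraction of the columns to estimate $e^{-V}$. Reject if the current level is absent or the estimate is below $e^{-18}$. W.h.p.\ this rejects when $V\ge19$ and does not reject when $V\le17$.

Suppose $V\le19$. For $b\in\{1,2\}$, toss a coin of bias $\frac12+\frac14\operatorname{Re}(W_{i,j}e^{\im b\zeta_{P,i,j}})$, using a different column for each toss. By \eqref{eq:W}, the tosses are independent given $\Pi$, and their bias is
\[
\approx\tfrac12+\tfrac14\exp\big(-(y_P+b)^q-V_{-P}\big).
\]
The function $(y+2)^q-(y+1)^q$ has positive derivative for $y>-1$. So these tosses form a probe for $(y_P,V_{-P})\in[0,19]^2$.

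By Lemma~\ref{lem:factory}, generate $\Theta(\log n)$ independent tosses of bias $(1+y_P)/21$, and as many of bias $(1+V_{-P})/21$. Let $P$ pass if the resulting empirical estimate of $y_P$ lies in $[1.5,3.5]$ and that of $V_{-P}$ is at most $1/4$. The passing probability is a product of two binomial probabilities, one depending on $y_P$ and the other on $V_{-P}$. They are negligible outside the stated supports, and we define $\chi,\chi_0$ by setting them to zero there. On those supports $V\le4^q+1/2<17$. So the first step changes the passing probability only negligibly.
\end{proof}

We only test points with $u_P\in[1/4,m]$, since other points have $\chi(y_P)=0$. There are $\poly(n)$ such points w.h.p. Thus, w.h.p., every point that ever passes has $1\le y_P\le4$ and $V_{-P}\le1/2$ at that time. Heights never decrease, and this has a useful consequence:
\begin{equation}\label{eq:one}
\text{w.h.p., at each level, at most one point passes during the whole stream.}
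\end{equation}
Indeed, once one point has reached height $1$, every other point has $V_{-P}\ge1$.

Put $\Psi=\E\chi_0(V)\ge1/4$ and $I_\chi=\int\chi(y)\,dy/y=\Theta(1)$. For a function $0\le f\le\poly(n)$, Mecke's formula gives
\begin{equation}\label{eq:mecke}
\E\sum_{P\text{ of }v\text{ passes}}f(u_P)\approx\frac\Psi T\int_0^\infty\chi\Big(\frac{\x(v)}u\Big)f(u)\,G(u)\,\frac{du}u .
\end{equation}
The factor $\Psi$ does not depend on $v$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
At query time, test all the points. If $P$ passes, report its index with probability $cG(u_Py_P)/G(u_P)$, for a small constant $c$. Since $y_P\in[1,4]$ and $G$ is regular, this function of $y_P$ satisfies the hypotheses of Lemma~\ref{lem:factory}. In all other cases report $\perp$. By \eqref{eq:one} and \eqref{eq:mecke}, index $v$ is reported with probability
\[
\approx c\,\Psi I_\chi\,G(\x(v))/T .
\]
This is proportional to $G(\x(v))$, and its sum over $v$ is $\Omega(1)$. Return the first success among $O(\log\delta^{-1})$ independent copies.
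\end{proof}

\section{Removing Failure}\label{sec:free}

We now prove Theorem~\ref{thm:main}. By \cite{PW25a} we may take $G(z)=z^p$ with $1<p<2$. Write $F=\|\x\|_p^p$, $\pi_v=\x(v)^p/F$ and $D(z)=z^p-(z-1)^p$. For integers $z\ge1$, $D(z)$ is increasing and lies in $[z^{p-1},2z^{p-1}]$. When we apply Lemma~\ref{lem:factory}, we extend $D$ by its formula on the discs $|w-z|\le z/4$ with $z\ge2$, and by the constant $1$ on $|w-1|\le1/4$.

A \emph{moment tower} has exponents $\psi_{i,v}(z)=2^{-i}z^p$. Tosses of bias $\frac12+\frac14\operatorname{Re}W_{i,j}$ at the current level form a probe for $F/T$.

We use the following \emph{boosting} step twice. Suppose a sampler returns $v$ with probability $\approx c\sigma_v$, where $\sigma$ is a distribution and $c>0$ is a known constant. Fix a constant $s<1$. Take the first success among $O(1)$ independent copies, and discard it with a suitable known probability. This returns $v$ with probability $\approx s\sigma_v$.

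\subsection{Epochs}

Let $Q\ge16C_1/C_0$ be a power of two, and round each $T_t$ up to a power of $Q$. The previous section still applies, with a larger constant in place of $C_1$. Epoch $0$ consists of the first update. Epochs $1,2,\dots$ are the maximal intervals of later times on which the scale is constant. We update the scale before any other structure, so we notice the end of an epoch before processing the next one.

Let $\x^{(e)}$ count only the updates in epoch $e$. Let $F^{(e)}$ and $\pi^{(e)}$ be its moment and its $L_p$ distribution, and let $T^{(e)}$ be the scale during that epoch. Every completed epoch satisfies
\begin{equation}\label{eq:epoch}
cT^{(e)}\le F^{(e)}\le T^{(e)},\qquad T^{(e+1)}\le QT^{(e)} .
\end{equation}
To see this, note that one update multiplies a nonzero $F$ by at most $4$. This gives the last inequality. For $e\le1$ we have $T^{(e)}=O(1)$ and $F^{(e)}\ge1$. For $e\ge2$, the value of $F$ is at least $T^{(e)}/(4C_1)$ at the end of the epoch. Just before the epoch it is at most $T^{(e)}/(QC_0)$, which is at most a quarter of its final value. The triangle inequality gives $F^{(e)}\ge T^{(e)}/(16C_1)$.

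\subsection{Sampling an Update}

We first sample an update, called a \emph{token}, according to the amount by which it increased $F$. The essential point is that the constant $c_1$ below is known.

\begin{lemma}[tokens]\label{lem:token}
There is an $O(\log n)$-bit structure that returns at most one token when queried at time $t$. Let $t'\le t$, $v=v_{t'}$ and $z=\x_{t'}(v)$. The token $t'$ is returned with probability $\approx c_1D(z)/T_t$, where $c_1>0$ is a known constant. It comes with $v$, a number $u\in[z/4,z]$, and probes for $z/u$ and $j/u$. Here $j$ counts the occurrences of $v$ up to time $t'$ within the epoch of $t'$.
\end{lemma}

Each of these probes also has a second coordinate, which we ignore.

\begin{proof}
For $G(z)=z^p$, the variable $V$ is positive $(p/q)$-stable. Its characteristic function is $\omega\mapsto\exp(-c_{p,q}\varphi(-\im\omega)^{p/q})$, where $\varphi=F/T$ lies in a fixed compact subset of $(0,\infty)$. Since $p/q<1$, this is at most $\exp(-c|\omega|^{p/q})$ in modulus for complex $\varphi$ near that set. By Fourier inversion, the density of $V$ is holomorphic in $\varphi$ and uniformly bounded there. Hence $\Psi=\Psi(\varphi)$ is a known function that is holomorphic and bounded, uniformly in $n$. As $\Psi\ge1/4$ at the true value, the same holds for $1/\Psi$ on a smaller disc of fixed radius.

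After each update $t'$, test the points of $v=v_{t'}$. Suppose $P$ passes, and let $u=u_P$. Use its probe and an independent moment tower to toss a coin of bias
\[
\frac{c\,u^{1-p}D(uy_P)}{I_\chi\Psi(\varphi)} .
\]
Since $uy_P=z\in[u,4u]$, Lemma~\ref{lem:factory} applies for a small constant $c$. On heads, give the update the weight $w_{t'}=T_{t'}/(cu)$. In all other cases let $w_{t'}=0$. By \eqref{eq:mecke}, $\E w_{t'}\approx D(z)$.

By \eqref{eq:one}, only one point passes at a given scale $T$. It passes for at most $4u$ values of $z$, so the weights at that scale total at most $4T/c$. Summing over the scales gives $\sum_{t'\le t}w_{t'}\le8T_t/c$ w.h.p. Keep one update by weighted reservoir sampling, storing the weights to $O(\log n)$ bits. At query time, return it with probability $c\sum_{t'}w_{t'}/(8T_t)$. This gives the stated probability with $c_1=c/8$.

When an update enters the reservoir, store $v$, the level, and the rank of $P$ among the points of $v$. These determine $u$. Store a probe for $z/u$, taken from columns that are never used for tests or weights. Also keep a second point tower with the same $\Pi$, restarted with fresh $\zeta$'s in each epoch. Its load is at most $V$, and it supplies the probe for $j/u$. Given $\Pi$, both probes are independent of which token is selected.
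\end{proof}

Now accept the token with probability $c_2T/F$, for a small constant $c_2$, using another moment tower. The values $D(z)$ of the updates to $v$ add up to $\x(v)^p$. So $v$ is returned with probability $\approx c_1c_2\pi_v$. By boosting, for any constant $\epsilon>0$ we have an $O(\log n)$-bit sampler that
\begin{equation}\label{eq:exact}
\text{returns $v$ with probability }\approx(1-\epsilon)\pi_v\text{, and otherwise fails.}
\end{equation}

\subsection{A Fallback Sample}

Set $\epsilon=1/(2Q)$. The \emph{fallback} is initially $v_1$. In each epoch $e\ge1$, run a fresh, independent copy of \eqref{eq:exact} on the updates of that epoch alone. If it succeeds at the end of the epoch, its output becomes the fallback. Only one copy is running at any time.

A query at time $1$ returns $v_1$. At a later time, let $E$ be the last completed epoch. The fallback always exists, and its distribution is
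\[
\approx f=\sum_{e=0}^E\alpha_e\pi^{(e)},\qquad\alpha_0=\epsilon^E,\qquad\alpha_e=(1-\epsilon)\epsilon^{E-e}\quad(e\ge1).
\]
This distribution is biased, but it is known explicitly and can be subtracted from $\pi$.

\begin{lemma}[residual sampler]\label{lem:residual}
For known constants $c_0\in(0,1)$ and $c_3>0$, the vector $\pi-c_0f$ is non-negative, and there is an $O(\log n)$-bit sampler that returns $v$ with probability $\approx c_3(\pi_v-c_0f_v)$.
\end{lemma}

\begin{proof}
\emph{The reference epoch.}
Maintain a random \emph{reference epoch}. It is initially epoch $0$, and each later epoch replaces it with probability $1/2$ upon completion. It equals $e$ with a known probability $\beta_e\ge2^{-(E-e)-1}$. Store a probe for $F^{(e)}/T^{(e)}$, taken from a moment tower that is restarted in each epoch. Keep another moment tower for $F/T$. Condition on $e$ and put
\[
\gamma=\frac{\alpha_e}{\beta_e}\cdot\frac F{F^{(e)}}
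=\Big(\frac{\alpha_eT}{\beta_eT^{(e)}}\Big)\frac{F/T}{F^{(e)}/T^{(e)}} .
\]
By \eqref{eq:epoch}, the known factor in parentheses is at most $2(2\epsilon)^{E-e}Q^{E+1-e}=2Q$. So $\gamma=O(1)$, and $\gamma$ is a uniformly holomorphic function of the two probed quantities. Averaging $\gamma\,\x^{(e)}(v)^p/F$ over $e$ gives $f_v$. In particular $c_0f\le\pi$ for small $c_0$. It now suffices to return $v$ with probability
\begin{equation}\label{eq:goal}
\approx c_1c_2\big(\x(v)^p-c_0\gamma\,\x^{(e)}(v)^p\big)/F .
\end{equation}

\emph{The algorithm.}
Run the structure of Lemma~\ref{lem:token}. As in \cite{AMS99}, count exactly the occurrences of the stored index after its token. Record this count at the start of the current epoch and at both ends of the reference epoch. Given a token of index $v$, return $v$ with probability
\begin{equation}\label{eq:accept}
(c_2T/F)\,(1-c_0\gamma\kappa).
\end{equation}
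Here $\kappa$ is a bounded, non-negative random quantity, defined next.

Let $b$ and $a$ be the numbers of occurrences of $v$ before and during epoch $e$. We want to subtract $a^p=\sum_{j\le a}D(j)$. A token inside epoch $e$ knows $j$ only through a probe, which is inadequate when $j\ll b$. A token before epoch $e$ knows $a$ exactly, but such tokens are too rare when $j\gg b$. We therefore share each term $D(j)$ between the two kinds of token.

Let $J_j$ be the majority of $\Theta(\log n)$ tosses of bias $\frac13(1+\frac j{j+b})$, and let $\mu_j=\pr(J_j=1)$. Then $\mu_j\approx0$ if $j\le(j+b)/4$, and $\mu_j\approx1$ if $j\ge3b$. There are three cases.
\begin{description}
\item[The token follows epoch $e$.] Put $\kappa=0$.
\item[The token lies in epoch $e$.] It is the $j$th occurrence of $v$ in that epoch, so $z=b+j$. The ratio $j/(j+b)$ is the quotient of the two probed quantities, and $z/u\ge1$. So Lemma~\ref{lem:factory} generates $J_j$. Put $\kappa=J_jD(j)/D(z)\le1$. When $J_j=1$, w.h.p.\ $j\ge z/4$. Then $\kappa$ is uniformly holomorphic in the probed quantities near their true values.
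\item[The token precedes epoch $e$.] We know $a$ and $N=b-z$ exactly, and $b=u\cdot(z/u)+N$ is an affine function of the probed quantity. The known integer $H=12(\lceil u\rceil+N)$ satisfies $3b\le H\le24b$. Choose $j$ uniformly from $\{1,\dots,H\}$. If $j>a$, put $\kappa=0$. Otherwise generate $J_j$ by Lemma~\ref{lem:factory}, and put $\kappa=(1-J_j)HD(j)/b^p\le2\cdot24^2$. Since $b\ge u$, both $j/(j+b)$ and $\kappa$ are uniformly holomorphic in $z/u$.
\end{description}
Choose $c_0$ so that $c_0\gamma\kappa\le1/2$. Given $j$ and $J_j$, the probability \eqref{eq:accept} then satisfies the hypotheses of Lemma~\ref{lem:factory}. We generate it from unused parts of the probes.

\emph{The distribution.}
By Lemma~\ref{lem:token}, index $v$ is returned with probability
\[
\approx\frac{c_1c_2}F\sum_{z=1}^{\x(v)}D(z)\big(1-c_0\gamma\,\E[\kappa\mid\text{the token is the $z$th occurrence of $v$}]\big).
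\]
We evaluate the sum of $D(z)\,\E[\kappa\mid\cdot\,]$. The tokens in epoch $e$ contribute $\sum_{j\le a}\mu_jD(j)$. The earlier tokens have $\sum_{z\le b}D(z)=b^p$, so they contribute
\[
\sum_{j\le\min\{a,H\}}(1-\mu_j)D(j)\approx\sum_{j\le a}(1-\mu_j)D(j).
\]
The last step uses $H\ge3b$. If $b=0$ there are no earlier tokens, and the right side is negligible. The two contributions add up to $a^p$, which proves \eqref{eq:goal} with $c_3=c_1c_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply boosting to Lemma~\ref{lem:residual}, with $\sigma=(\pi-c_0f)/(1-c_0)$ and $s=1-c_0$. The resulting sampler returns $v$ with probability $\approx\pi_v-c_0f_v$, and it fails with probability $\approx c_0$. When it fails, report the fallback. Given the scales, the fallback is independent of this sampler. So $v$ is reported with probability
\[
\approx(\pi_v-c_0f_v)+c_0f_v=\pi_v .
\]
This holds for every sequence of scales satisfying Lemma~\ref{lem:scale}, and hence it holds unconditionally. The algorithm never reports $\perp$. Its state consists of a constant number of towers, probes and $O(\log n)$-bit integers.
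\end{proof}

\section{Conclusion}\label{sec:conclusion}

Perfect samplers of minimal size exist well beyond the Laplace exponents of non-negative L\'evy processes. In our construction, their role is played by symmetric L\'evy processes, and the property that matters is bounded $r$-variation for some $r<2$. We do not know whether $O(\log n)$ bits suffice at $p=2$, where this property is lost.

The samplers of \cite{PW25a} keep some advantages within the class $\mathcal G$. They are mergeable, they are simple to update, and they are exact when real numbers can be stored. Ours are sequential and have additive error $1/\poly(n)$, and we have not tried to bound their update time. It would be interesting to obtain Theorem~\ref{thm:main} with a mergeable sketch, or with polylogarithmic update time.

Finally, the proof of Theorem~\ref{thm:main} uses the homogeneity of $z^p$, most importantly to express $\Psi$ as a function of a single moment. We expect that this can be avoided.

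\begin{conjecture}
Every regular $G$ has a failure-free perfect sampler for incremental streams that uses $O(\log n)$ bits.
\end{conjecture}

\begin{thebibliography}{99}\small
\bibitem{AMS99} N.~Alon, Y.~Matias, M.~Szegedy. The space complexity of approximating the frequency moments. \emph{JCSS}, 1999.
\bibitem{AKO11} A.~Andoni, R.~Krauthgamer, K.~Onak. Streaming algorithms via precision sampling. \emph{FOCS}, 2011.
\bibitem{BJKS04} Z.~Bar-Yossef, T.~S.~Jayram, R.~Kumar, D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{JCSS}, 2004.
\bibitem{BGZ21} M.~Braverman, S.~Garg, O.~Zamir. Tight space complexity of the coin problem. \emph{FOCS}, 2021.
\bibitem{BZ25} M.~Braverman, O.~Zamir. Optimality of frequency moment estimation. \emph{STOC}, 2025.
\bibitem{BCIW16} V.~Braverman, S.~R.~Chestnut, N.~Ivkin, D.~P.~Woodruff. Beating CountSketch for heavy hitters in insertion streams. \emph{STOC}, 2016.
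\bibitem{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J.~ACM}, 2006.
\bibitem{JW19} R.~Jayaram, D.~P.~Woodruff. Towards optimal moment estimation in streaming and distributed models. \emph{APPROX/RANDOM}, 2019.
\bibitem{JW21} R.~Jayaram, D.~P.~Woodruff. Perfect $L_p$ sampling in a data stream. \emph{SIAM J.~Comput.}, 2021.
\bibitem{JWZ22} R.~Jayaram, D.~P.~Woodruff, S.~Zhou. Truly perfect samplers for data streams and sliding windows. \emph{PODS}, 2022.
\bibitem{JST11} H.~Jowhari, M.~Sa\u{g}lam, G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. \emph{PODS}, 2011.
\bibitem{KNP17} M.~Kapralov, J.~Nelson, J.~Pachocki, Z.~Wang, D.~P.~Woodruff, M.~Yahyazadeh. Optimal lower bounds for universal relation, and for samplers and finding duplicates in streams. \emph{FOCS}, 2017.
\bibitem{LP17} G.~Last, M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
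\bibitem{LNSW25} H.~Lin, H.-A.~Nguyen, W.~Swartworth, D.~P.~Woodruff. Unbiased insights: optimal streaming algorithms for $\ell_p$ sampling, the forget model, and beyond. arXiv:2508.07067.
\bibitem{MW10} M.~Monemizadeh, D.~P.~Woodruff. 1-pass relative-error $L_p$-sampling with applications. \emph{SODA}, 2010.
\bibitem{NP05} \c{S}.~Nacu, Y.~Peres. Fast simulation of new coins from old. \emph{Ann.\ Appl.\ Probab.}, 2005.
\bibitem{PW25a} S.~Pettie, D.~Wang. Universal perfect samplers for incremental streams. \emph{SODA}, 2025. arXiv:2407.04931.
\bibitem{PW25b} S.~Pettie, D.~Wang. Sketching, moment estimation, and the L\'evy--Khintchine representation theorem. \emph{ITCS}, 2025. See also arXiv:2410.17426.
\bibitem{RY99} D.~Revuz, M.~Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.
\bibitem{SWZ25} W.~Swartworth, D.~P.~Woodruff, S.~Zhou. Perfect $L_p$ sampling with polylogarithmic update time. \emph{FOCS}, 2025.
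\bibitem{Vit85} J.~S.~Vitter. Random sampling with a reservoir. \emph{ACM Trans.\ Math.\ Softw.}, 1985.
\bibitem{WZ26} D.~P.~Woodruff, S.~Zhou. Fast perfect $L_2$ sampling. arXiv:2610.38860.
\end{thebibliography}

\end{document}
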